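\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\one}{\mathsf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Maximal regularity in BMO]
{Global-in-time maximal regularity in BMO:\\ the full range of time norms and potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

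\begin{document}

\begin{abstract}
Duong, Li, Wu and Yan proved global-in-time maximal regularity for the heat equation in a $\BMO$ space built from square integrals in space and time. We measure the spatial oscillation in $L^q$, $1\le q<\infty$, and use a Banach function norm $E$ in time. We show that maximal regularity holds if and only if $q>1$, the backward Hardy--Littlewood maximal operator is bounded on $E$, and the forward one is bounded on $E'$. In the same range we obtain maximal regularity in $\BMO_{\cL}$ for $\cL=-\Delta+V$, for every nonnegative locally integrable potential and in every dimension.

We also characterize the nonnegative potentials for which the global gradient estimate holds. This settles a question of the same authors: for every $n/2<\beta<n$, the estimate fails for some potential in the reverse H\"older class ${\rm RH}_\beta$.
\end{abstract}

\maketitle

\tableofcontents

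\section{Introduction}\label{sec:intro}

A parabolic problem $\partial_tu+Au=f$, $u(0)=0$, has maximal regularity in a given norm if $\partial_tu$ and $Au$ are separately controlled by $f$ in that norm. Such estimates are the usual starting point for solving quasilinear equations; see \cite{PS}. For the Bochner norm of $L^p(\R_+;X)$ they go back to de Simon \cite{dS} when $X$ is a Hilbert space, and they are well understood when $X$ is a UMD space \cite{HNVW}. For $A=-\Delta$ and $X=\BMO(\R^n)$ the Bochner estimate fails (see \cite[Section 1]{DLWY}). One has to integrate in time before taking the supremum over balls.

Consider the Cauchy problem
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu-\Delta u=f,& (x,t)\in\R^n\times\R_+,\\
u(x,0)=0,& x\in\R^n.
\end{cases}
\end{equation}
Its Duhamel solution and the two regularity operators are
$$
u(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad \cM_\Delta f=\partial_tu-f,\qquad \cT_\Delta f=\nabla_xu,
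$$
where $f(s)=f(\cdot,s)$. Ogawa and Shimizu \cite{OS} proved maximal regularity in a seminorm in which the oscillation on a ball $B=B(x_B,r_B)$ is integrated over $0<t<r_B^2$. Duong, Li, Wu and Yan \cite[Theorem 1.1]{DLWY} removed the restriction on time. They showed that $\cM_\Delta$ and $t^{-1/2}\cT_\Delta$ are bounded for the seminorm
\begin{equation}\label{eq:L2}
\|f\|_{\mathbb L^2(\R_+;\BMO)}=\sup_B\Big(\int_0^\infty\frac1{|B|}\int_B|f(x,t)-f(t)_B|^2\,dx\,dt\Big)^{1/2},
\end{equation}
where $g_B$ is the mean of $g$ on $B$. Huo, Lee, Wen and Wu \cite{HLWW} have since treated the Dunkl heat equation and nonzero initial data. Both global results concern square integrals in space and time.

Our first aim is to find all time norms and oscillation exponents that can be used in \eqref{eq:L2}. By a \emph{time space} we mean a Banach function space $E$ over $\R_+=(0,\infty)$ with the Fatou property, such that $\one_K\in E\cap E'$ for all compact $K\subset\R_+$. Thus $|g|\le|h|$ implies $\|g\|_E\le\|h\|_E$, and $0\le h_k\uparrow h$ implies $\|h_k\|_E\uparrow\|h\|_E$. The associate space $E'$ has the norm $\|g\|_{E'}=\sup_{\|h\|_E\le1}\int|gh|$. For $1\le q<\infty$ put
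$$
\av{g}{q,B}=\Big(\frac1{|B|}\int_B|g|^q\,dx\Big)^{1/q},\qquad
\|f\|_{E,q}=\sup_B\big\|\av{f(t)-f(t)_B}{q,B}\big\|_E .
$$
Norms in $E$ are always taken in $t$. When $E=L^p(\R_+)$ and $q=p$ we write $\|f\|_{\mathbb L^p(\R_+;\BMO)}$. Functions of $t$ are extended by zero to $\R$, and
$$
M^-h(t)=\sup_{\ell>0}\frac1\ell\int_{t-\ell}^t|h|,\qquad M^+h(t)=\sup_{\ell>0}\frac1\ell\int_t^{t+\ell}|h| .
$$
The condition on $E$ that matters is
\begin{equation}\label{H}
M^-\ \text{is bounded on}\ E\quad\text{and}\quad M^+\ \text{is bounded on}\ E'. \tag{H}
\end{equation}

Let $Y=L^1(\R^n,(1+|x|)^{-n-1/2}dx)$. We call $f$ \emph{admissible} if $f\in L^1((0,T);Y)$ for all $T<\infty$. The Duhamel integral then converges in $Y$, and its derivatives are understood as distributions. Admissibility is only a normalization under \eqref{H}. Indeed, \eqref{H} implies that functions in $E$ are integrable on each $(0,T)$, so that $f(t)-f(t)_{B(0,1)}$ is admissible whenever $\|f\|_{E,q}<\infty$.

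\begin{theorem}\label{thm:heat}
Let $n\ge1$, $1\le q<\infty$, and let $E$ be a time space. The following are equivalent.
\begin{itemize}
\item[(a)] There is $C$ such that $\|\cM_\Delta f\|_{E,q}\le C\|f\|_{E,q}$ for all admissible $f$ with $\|f\|_{E,q}<\infty$.
\item[(b)] $q>1$ and $E$ satisfies \eqref{H}.
\end{itemize}
In this case the solution of \eqref{eq:heat} satisfies
\begin{equation}\label{eq:full}
\|\partial_tu\|_{E,q}+\|\nabla_x^2u\|_{E,q}+\|t^{-1/2}\nabla_xu\|_{E,q}\le C\|f\|_{E,q}.
\end{equation}
\end{theorem}

For $E=L^p(\R_+)$, condition \eqref{H} means $1<p<\infty$. It also holds for the Lorentz spaces $L^{p,s}$ with $1<p<\infty$ and $1\le s\le\infty$. For $E=L^p(w\,dt)$ with $1<p<\infty$, it is equivalent by \cite{Sa} and \cite[Theorem 2.3]{CK} to Sawyer's condition $A_p^-$:
$$
\sup_{0\le a<b<c}\ \frac1{(c-a)^p}\int_b^cw\ \Big(\int_a^bw^{1-p'}\Big)^{p-1}<\infty .
$$
So every positive nonincreasing weight is allowed, and $t^\alpha$ is allowed exactly when $\alpha<p-1$.

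For Bochner norms, the sufficiency of $A_p^-$ is due to Chill and Kr\'ol \cite{CK}. The necessity in Theorem \ref{thm:heat} is modelled on Rutsky's theorem \cite{Ru} that the Riesz transforms are bounded on a Banach function space exactly when the maximal operator is bounded on the space and on its associate. We test with lacunary series and arrive at a square function estimate for one-sided averages. For two-sided averages on order continuous spaces, Nieraeth \cite[Theorem A]{N} passed from such an estimate to the maximal operator by means of the factorization theory in \cite{KLW}. We give a direct argument in the one-sided case, which needs no order continuity.

In the second part of the article we turn to
\begin{equation}\label{eq:schr}
\partial_tu+\cL u=f,\quad u(\cdot,0)=0,\qquad \cL=-\Delta+V,\quad 0\le V\in L^1_{\rm loc}(\R^n),
\end{equation}
where $\cL$ is defined by its quadratic form. The solution $u$ and the operators $\cM_\cL$ and $\cT_\cL$ are defined as before, with $e^{-t\cL}$ in place of $e^{t\Delta}$. Following the definition of $\BMO_\cL$ by Duong and Yan \cite{DY}, we set
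\begin{equation}\label{eq:adapted}
\|f\|_{E,q,\cL}=\sup_B\big\|\av{(I-e^{-r_B^2\cL})f(t)}{q,B}\big\|_E .
\end{equation}
We write $\|f\|_{\mathbb L^p(\R_+;\BMO_\cL)}$ when $E=L^p(\R_+)$ and $q=p$.

Maximal regularity for \eqref{eq:schr} was proved in \cite[Theorem 1.2]{DLWY} under the assumption
\begin{equation}\label{RH}
n\ge3,\qquad V\not\equiv0,\qquad V\in{\rm RH}_\beta\ \text{ for some }\beta>n/2, \tag{RH}
\end{equation}
where $V\in{\rm RH}_\beta$ means that $\av{V}{\beta,B}\le C\av{V}{1,B}$ for all balls. The norm used there is, up to equivalence, the case $E=L^2$, $q=2$ of
\begin{equation}\label{eq:rho-norm}
\|f\|_{E,q,\rho}=\sup_{r_B<\rho(x_B)}\big\|\av{f(t)-f(t)_B}{q,B}\big\|_E+\sup_{r_B\ge\rho(x_B)}\big\|\av{f(t)}{q,B}\big\|_E .
\end{equation}
Here $\rho(x)=\sup\{r>0:r^{2-n}\int_{B(x,r)}V\le1\}$ is Shen's critical radius \cite{Sh}. Our second result dispenses with \eqref{RH}.

\begin{theorem}\label{thm:schr}
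Let $n\ge1$, $0\le V\in L^1_{\rm loc}(\R^n)$, $1<q<\infty$, and let $E$ be a time space satisfying \eqref{H}. For every admissible $f$ with $\|f\|_{E,q,\cL}<\infty$, the solution of \eqref{eq:schr} satisfies
\begin{equation}\label{eq:schr-mr}
\|\partial_tu\|_{E,q,\cL}+\|\cM_\cL f\|_{E,q,\cL}\le C\|f\|_{E,q,\cL},
\end{equation}
with $C$ independent of $V$. If \eqref{RH} holds, then $\|f\|_{E,q,\cL}\approx\|f\|_{E,q,\rho}$.
\end{theorem}

Since $V=0$ is included, the range of $E$ and $q$ cannot be enlarged. In \cite{DLWY} the decay needed for large times comes from spatial regularity of the heat kernel. Here it comes from one more time derivative. The proof therefore applies to every bounded analytic semigroup with a Gaussian upper bound; see Proposition \ref{prop:gauss}.

The corresponding estimate for $t^{-1/2}\cT_\cL$ was left open in \cite[Remark 4.1]{DLWY}, where it is indicated that $V\in{\rm RH}_n$ would suffice. We determine when it holds, again among all nonnegative potentials.

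\begin{theorem}\label{thm:grad}
Let $n\ge1$, $0\le V\in L^1_{\rm loc}(\R^n)$ and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\|t^{-1/2}\cT_\cL f\|_{\mathbb L^p(\R_+;\BMO_\cL)}\le C\|f\|_{\mathbb L^p(\R_+;\BMO_\cL)}$ for all admissible $f$.
\item[(b)] $\|t^{-1/2}\cT_\cL f\|_{\mathbb L^p(\R_+;\BMO)}\le C\|f\|_{\mathbb L^p(\R_+;\BMO_\cL)}$ for all admissible $f$.
\item[(c)] The potential satisfies
\begin{equation}\label{eq:Vp}
\sup_B\int_{r_B^2}^\infty\Big(\frac{\sqrt t}{r_B^{n-1}}\int_BV(x)\,e^{-t\cL}1(x)\,dx\Big)^p\,\frac{dt}t<\infty .
\end{equation}
\end{itemize}
\end{theorem}

In the reverse H\"older class the criterion no longer involves the semigroup or $p$.

\begin{corollary}\label{cor:RH}
Assume \eqref{RH} and let $1<p<\infty$. The statements in Theorem \ref{thm:grad} hold if and only if
\begin{equation}\label{eq:morrey}
\int_{B(x,r)}V\,dy\le C\,\frac{r^{n-1}}{\rho(x)},\qquad x\in\R^n,\quad 0<r\le\rho(x).
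\end{equation}
They hold for all $V\in{\rm RH}_n$. For $V=|x|^{-\alpha}$ with $0<\alpha<2$, they hold if and only if $\alpha\le1$. In particular, for each $\beta\in(n/2,n)$ they fail for some $V\in{\rm RH}_\beta$.
\end{corollary}

The power $r^{n-1}$ is suggested by Adams' characterization \cite{Ad} of the positive measures whose Riesz potentials lie in $\BMO$. For the related problem of the boundedness of $\nabla\cL^{-1/2}$ on $\BMO_\cL$, see \cite{BHS,MSTZ}.

The article is organized as follows. Sections \ref{sec:suff} and \ref{sec:nec} contain the two directions of Theorem \ref{thm:heat}. Theorem \ref{thm:schr} is proved in Section \ref{sec:schr}. Theorem \ref{thm:grad} and Corollary \ref{cor:RH} are proved in Section \ref{sec:grad}.

\section{Maximal regularity in BMO: sufficiency}\label{sec:suff}

In this section $P_t=e^{-t\cL}$ is any bounded analytic semigroup on $L^2(\R^n)$ whose kernel satisfies
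\begin{equation}\label{eq:gauss}
|\mathcal K_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
Primes on $P_t$ denote time derivatives, and $H_t=e^{t\Delta}$. We use two known consequences of these assumptions \cite{HP,CD}. The kernels of $tP_t'$ and $t^2P_t''$ also satisfy \eqref{eq:gauss}, with other constants. The operator $\cM_\cL$ is bounded on $L^s(\R_+;L^q(\R^n))$ for all $1<s,q<\infty$. These bounds depend on $\cL$ only through \eqref{eq:gauss} and the analyticity constants.

We also need two classical facts about $M^-$. If $k\ge0$ is nonincreasing, then
\begin{equation}\label{eq:decr}
\int_0^tk(\tau)|h(t-\tau)|\,d\tau\le\|k\|_{L^1(0,t)}\,M^-h(t).
\end{equation}
The second is the rising sun lemma of F. Riesz. Let $0\le h\in L^1(\R)$ have compact support, and let $\lambda>0$. Then $\Omega_\lambda=\{M^-h>\lambda\}$ is bounded and open, $h\le\lambda$ a.e. outside $\Omega_\lambda$, and every component $(b,d)$ of $\Omega_\lambda$ satisfies
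\begin{equation}\label{eq:sun}
\int_b^th\ge\lambda(t-b)\quad(b<t<d),\qquad \int_b^dh=\lambda(d-b).
\end{equation}
The mirror statement holds for $M^+$.

The first lemma is a form of one-sided extrapolation; compare \cite{CK}. Its proof uses Rubio de Francia's iteration \cite{RdF} and the one-sided reverse H\"older inequality \cite{Sa}.

\begin{lemma}\label{lem:extra}
If $1<q<\infty$ and $E$ satisfies \eqref{H}, then
$$
\big\|\,\|\cM_\cL g(t)\|_{L^q}\big\|_E\le C\,\big\|\,\|g(t)\|_{L^q}\big\|_E .
$$
\end{lemma}

\begin{proof}
\noindent{\it Step I. A weight.} Let $w_0\ge0$ with $\|w_0\|_{E'}\le1$. Put $A=2\|M^+\|_{E'\to E'}$ and $w=\sum_{k\ge0}A^{-k}(M^+)^kw_0$. Then $w_0\le w$, $\|w\|_{E'}\le2$, and $M^+w\le Aw$ on $\R_+$. We claim that for some $\eta=\eta(A)>1$,
\begin{equation}\label{eq:RHw}
M^+(w^\eta)\le2(Aw)^\eta\quad\text{a.e. on }\R_+ .
\end{equation}
Replacing $w$ by $\min(w,k)$, we may suppose that $w$ is bounded. Let $J=(t,d)\subset\R_+$ and $\lambda_0=M^+w(t)$. For $\lambda>\lambda_0$ the set $\{M^+(w\one_J)>\lambda\}$ lies in $J\cap\{Aw>\lambda\}$, up to a null set. By the rising sun lemma,
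$$
\int_{J\cap\{w>\lambda\}}w\le\lambda\,|J\cap\{Aw>\lambda\}| .
$$
Multiplying by $(\eta-1)\lambda^{\eta-2}$ and integrating over $\lambda>\lambda_0$ gives
$$
\int_Jw^\eta\le\lambda_0^\eta|J|+\frac{\eta-1}\eta A^\eta\int_Jw^\eta .
$$
This proves \eqref{eq:RHw} for $\eta$ close to $1$.

\smallskip
\noindent{\it Step II. Atoms.} Let $\mathfrak a$ be an $L^q$-valued function supported in $I=(b,b+\ell)\subset\R_+$, with $\|\mathfrak a(t)\|_{L^q}\le1$ and $\int\mathfrak a\,dt=0$. Put $J_k=(b+2^{-k}\ell,b+2^{1-k}\ell)$ for $k\ge0$. On $J_k$, the function $\cM_\cL\mathfrak a$ depends only on the values of $\mathfrak a$ in $(b,b+2^{1-k}\ell)$. So its norm in $L^{\eta'}(J_k;L^q)$ is at most $C|J_k|^{1/\eta'}$. H\"older's inequality and \eqref{eq:RHw}, used at the points of $J_{k+1}$, give
$$
\int_{J_k}\|\cM_\cL\mathfrak a\|_{L^q}\,w\lesssim\int_{J_{k+1}}w .
$$
For $t>b+2\ell$, the cancellation of $\mathfrak a$ and the bound for $P''$ give $\|\cM_\cL\mathfrak a(t)\|_{L^q}\lesssim\ell^2(t-b)^{-2}$. This range contributes at most $C\ell\inf_IM^+w$. Summing,
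\begin{equation}\label{eq:atom}
\int_0^\infty\|\cM_\cL\mathfrak a\|_{L^q}\,w\lesssim\int_Iw .
\end{equation}

\smallskip
\noindent{\it Step III. Decomposition.} Let $h(t)=\|g(t)\|_{L^q}$ belong to $E$. By causality and the Fatou property we may suppose that $g$ vanishes for large $t$, so that $h\in L^1$. For $m\in\mathbb Z$, let $g_m$ be obtained from $g$ by averaging in time over each component of $\Omega_{2^m}$. By \eqref{eq:sun}, $\|g_m(t)\|_{L^q}\le2^m$ a.e. Hence $g_{m+1}-g_m=3\cdot2^m\sum_I\mathfrak a_{m,I}$, where $I$ runs over the components of $\Omega_{2^m}$ and each $\mathfrak a_{m,I}$ is as in Step II. By \eqref{eq:atom},
$$
\sum_{m,I}2^m\int\|\cM_\cL\mathfrak a_{m,I}\|_{L^q}\,w_0\lesssim\sum_m2^m\int_{\Omega_{2^m}}w\lesssim\int(M^-h)\,w\lesssim\|h\|_E .
$$
The series $\sum 3\cdot2^m\mathfrak a_{m,I}$ converges to $g$ in $L^1((0,T);L^q)$ for every $T$, so its image converges to $\cM_\cL g$ as a distribution. Taking for $w_0$ a multiple of $\one_K$ shows that the image also converges absolutely in $L^1_{\rm loc}(\R_+;L^q)$. Thus $\int\|\cM_\cL g\|_{L^q}w_0\lesssim\|h\|_E$ for all $w_0$ as above. The lemma follows, since $E''=E$ by the Lorentz--Luxemburg theorem.
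\end{proof}

The following notation is used in the rest of the article. For $a>0$ let
$$
\Gamma_ag(x)=a^{-n/2}\int_{\R^n}\Big(1+\frac{|x-y|}{\sqrt a}\Big)^{-n-1}|g(y)|\,dy,\qquad
\cN_a(F)=\sup_{r_B=\sqrt a}\big\|\av{F(t)}{q,B}\big\|_E .
$$
We have $|P_ag|+a|P_a'g|+a^2|P_a''g|\lesssim\Gamma_ag$. Also $\Gamma_ag(x)\approx\Gamma_{b}g(x')$ when $a\approx b$ and $|x-x'|\lesssim\sqrt a$. Covering $\R^n$ by balls of radius $\sqrt a$, and comparing weights, gives respectively
\begin{equation}\label{eq:Gamma}
\sup_x\|\Gamma_aF(x,\cdot)\|_E\lesssim\cN_a(F),\qquad
\Gamma_ag(x)\lesssim a^{1/4}(1+|x|)^{n+1}\|g\|_Y\quad(a\ge1).
\end{equation}
Write $f^a=(I-P_a)f$ and $a_j=2^ja$. Then $\|f\|_{E,q,\cL}=\sup_a\cN_a(f^a)$, and
\begin{equation}\label{eq:tele}
f-f^a=P_af=\sum_{j=0}^{k-1}P_{a_j}f^{a_j}+P_{a_k}f .
\end{equation}
When a ball $B$ with $r_B^2=a$ is given, we put $\gamma_j(t)=\Gamma_{a_j}f^{a_j}(x_B,t)$. By \eqref{eq:Gamma},
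\begin{equation}\label{eq:gamma}
\|\gamma_j\|_E\lesssim\|f\|_{E,q,\cL},\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $f$ be measurable with $f(t)\in Y$ for a.e. $t$.
\begin{itemize}
\item[(i)] For every ball, $\big\|\av{(I-P_{r_B^2})(f(t)-f(t)_B)}{q,B}\big\|_E\lesssim\|f\|_{E,q}$.
\item[(ii)] Suppose that for some $\delta>0$ and all $g\in Y$,
$$
\av{P_sg-(P_sg)_B}{q,B}\le C(r_B/\sqrt s)^\delta\,\Gamma_sg(x_B),\qquad s\ge r_B^2 .
$$
Suppose also that the left side tends to $0$ as $s\to\infty$, which is automatic if $\delta>1/2$. Then $\|f\|_{E,q}\lesssim\|f\|_{E,q,\cL}$.
\end{itemize}
In particular, $\|f\|_{E,q}\approx\|f\|_{E,q,-\Delta}$.
\end{lemma}

\begin{proof}
Part (i) follows from $\Gamma_{r_B^2}(g-g_B)(x_B)\lesssim\sum_{k\ge0}2^{-k}\av{g-g_{2^kB}}{1,2^kB}$. In (ii), the remark on $\delta>1/2$ follows from \eqref{eq:Gamma}. Letting $k\to\infty$ in \eqref{eq:tele} with $a=r_B^2$, we get
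$$
\av{f(t)-f(t)_B}{q,B}\lesssim\av{f^a(t)}{q,B}+\sum_{j\ge0}2^{-j\delta/2}\gamma_j(t),
$$
and \eqref{eq:gamma} applies. For the heat semigroup we have $\delta=1$ and $H_a1=1$.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $1<q<\infty$ and let $E$ satisfy \eqref{H}. If $f$ is admissible and $\|f\|_{E,q,\cL}<\infty$, then $\cM_\cL f$ is an admissible function and $\|\cM_\cL f\|_{E,q,\cL}\le C\|f\|_{E,q,\cL}$.
\end{proposition}

\begin{proof}
Fix $B$ and let $a=r_B^2$. Since $P_a$ commutes with the Duhamel integral, $(I-P_a)\cM_\cL f=\cM_\cL f^a$ as $Y$-valued distributions. Split
$$
f^a=f^a\one_{2B}+f^a\one_{(2B)^c}=:f_1+f_2 .
$$
Lemma \ref{lem:extra} gives $\|\av{\cM_\cL f_1}{q,B}\|_E\lesssim\cN_a(f^a)$. As $f_2$ vanishes on $2B$, we have on $B$
$$
\cM_\cL f_2(t)=\int_0^tP_\tau'f_2(t-\tau)\,d\tau .
$$
All pointwise estimates below are on $B$.

For $\tau\le a$ the Gaussian bound gives $|P'_\tau f_2(s)|\lesssim a^{-1}\gamma_0(s)$. For $\tau>a$ we write $f_2=f^a-f_1$ and note that $|P'_\tau f_1(s)|\lesssim\tau^{-1}(a/\tau)^{n/2}\gamma_0(s)$. By \eqref{eq:decr}, these two terms contribute at most $CM^-\gamma_0(t)$.

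It remains to treat $P'_\tau f^a=-\int_\tau^{\tau+a}P''_\sigma f\,d\sigma$ for $\tau>a$. Let $a_k\le\tau<a_{k+1}$. Apply \eqref{eq:tele} with $a_k$ in place of $a$, apply $P_{\sigma-a_k}$, and differentiate twice in $\sigma$. The remainder tends to zero by \eqref{eq:Gamma}, so
$$
P''_\sigma f=\sum_{j\ge k}P''_{\sigma-a_k+a_j}f^{a_j}.
$$
Here $a_j\le\sigma-a_k+a_j\le3a_j$. Therefore
\begin{equation}\label{eq:far}
|P'_\tau f^a(s)|\lesssim a\sum_{j:\,a_{j+1}>\tau}a_j^{-2}\gamma_j(s),\qquad\tau>a .
\end{equation}
Setting $s=t-\tau$ and integrating in $\tau$, we conclude that
\begin{equation}\label{eq:f2}
|\cM_\cL f_2(t)|\lesssim\sum_{j\ge0}2^{-j}M^-\gamma_j(t).
\end{equation}
By \eqref{H} and \eqref{eq:gamma}, $\cM_\cL f^a$ is a function with $\cN_a(\cM_\cL f^a)\lesssim\|f\|_{E,q,\cL}$. In particular it is admissible. So is $P_a\cM_\cL f(t)=\int_0^tP'_{a+\tau}f(t-\tau)\,d\tau$, and hence so is their sum $\cM_\cL f$.
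\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}, sufficiency]
Assume (b). Proposition \ref{prop:gauss} and Lemma \ref{lem:compare} give (a) and the bound for $\partial_tu$. The maps $f\mapsto\nabla^2u$ and $f\mapsto t^{-1/2}\nabla u$ also commute with $H_a$, so we can use the same splitting $f^a=f_1+f_2$.

For $\nabla^2u$, the term $f_1$ is handled by Lemma \ref{lem:extra} and the inequality $\|\nabla^2v\|_{L^q}\lesssim\|\Delta v\|_{L^q}$. The proof of \eqref{eq:f2} is unchanged, because $\nabla^2H_\tau$ and its time derivative obey the same kernel bounds as $P'_\tau$ and $P''_\tau$.

For $t^{-1/2}\nabla u$, the bound $\|\nabla H_\tau\|_{L^q\to L^q}\lesssim\tau^{-1/2}$ and \eqref{eq:decr} give
$$
\|t^{-1/2}\cT_\Delta f_1(t)\|_{L^q}\lesssim M^-(\|f_1\|_{L^q})(t).
$$
For $f_2$ we use $t^{-1/2}\le\tau^{-1/2}$. The two estimates involving $\gamma_0$ hold for $\tau^{-1/2}\nabla H_\tau$ in place of $P'_\tau$. So does \eqref{eq:far}, with $a_j^{-2}$ replaced by $\tau^{-1/2}a_j^{-3/2}$. By \eqref{eq:decr} we again obtain the bound in \eqref{eq:f2}. Lemma \ref{lem:compare} now gives \eqref{eq:full}.
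\end{proof}

\section{Maximal regularity in BMO: necessity}\label{sec:nec}

Let $A_\ell h(t)=\ell^{-1}\int_{t-\ell}^th$. The next lemma rests on one observation, used twice: combining $N$ neighbouring scales costs a factor $\sqrt N$ in a square function, while a logarithmic integral gains a factor $N$. In Step II the gain comes from the computation behind Stein's $L\log L$ theorem \cite{St}.

\begin{lemma}\label{lem:square}
Let $Z$ be a Banach function space with the Fatou property over an open interval $I\subset\R$, containing the indicators of compact subsets of $I$. Suppose that
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_i(A_{\ell_i}h_i)^2\Big)^{1/2}\Big\|_Z\le C_0\Big\|\Big(\sum_ih_i^2\Big)^{1/2}\Big\|_Z
\end{equation}
for all finite families of numbers $\ell_i>0$ and bounded functions $h_i\ge0$ with compact support in $I$. Then $M^-$ is bounded on $Z$.
\end{lemma}

\begin{proof}
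By the Fatou property, \eqref{eq:square} extends to countable families. Moreover, it suffices to bound $M^-$ on the restriction of $Z$ to a compact interval $K\subset I$, uniformly in $K$. We take all norms over $K$, so that bounded functions have finite norm. The \emph{square bound} of a family of positive operators will mean the best constant in \eqref{eq:square} with members of that family in place of the $A_{\ell_i}$.

\smallskip
\noindent{\it Step I. Hardy operators.} For $b\in K$, an integer $N\ge1$ and $t>b$, set
$$
\cH_bh(t)=\frac1{t-b}\int_b^th,\qquad \cH_b^Nh(t)=\frac1{t-b}\int_{b+e^{-N}(t-b)}^th .
$$
Both are set to zero for $t\le b$. If $h\ge0$ and $e^{k-1}<t-b\le e^k$, then
$$
\cH_b^Nh(t)\le eA_{e^k}\big(h\one_{(b+e^{k-1-N},\,b+e^k]}\big)(t).
$$
Each point lies in at most $N+1$ of these intervals. So $\{\cH_b^N\}_b$ has square bound at most $eC_0\sqrt{N+1}$. Next,
$$
\cH_b^N\cH_bh(t)\ge\frac1{t-b}\int_{b+e^{-N}(t-b)}^t\frac{ds}{s-b}\ \int_b^{b+e^{-N}(t-b)}h=N(\cH_bh-\cH_b^Nh)(t).
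$$
That is, $\cH_bh\le\cH_b^N(h+N^{-1}\cH_bh)$. Choose $N$ with $eC_0\sqrt{N+1}\le N/2$. For finite families of bounded functions the last term can then be absorbed. Hence $\{\cH_b\}_b$ has square bound at most $C_1=C_1(C_0)$. The Fatou property extends this to countable families.

\smallskip
\noindent{\it Step II. The maximal function.} Let $h\ge0$ be bounded and supported in $K$. Put $h^*=M^-h$ and $\Omega_\lambda=\{h^*>\lambda\}$, and let $N\ge1$ be a new integer. Suppose that $t\in K$ and $e^m<h^*(t)\le e^{m+1}$ with $m\in\mathbb Z$. Let $(b,d)$ be the component of $\Omega_{e^m}$ containing $t$, and put
$$
J=(b,t),\qquad\Lambda=e^{m+N+2},\qquad\theta=\int_{J\cap\Omega_\Lambda}h .
$$
For $e^{m+1}\le\lambda\le\Lambda$, neither $b$ nor $t$ belongs to $\Omega_\lambda$. So $J\cap\Omega_\lambda$ is a union of components of $\Omega_\lambda$. By \eqref{eq:sun}, $\lambda|J\cap\Omega_\lambda|=\int_{J\cap\Omega_\lambda}h\ge\theta$, with equality for $\lambda=\Lambda$. Consequently
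$$
\int_{J\setminus\Omega_\Lambda}h^*=\int_0^\Lambda|J\cap\Omega_\lambda|\,d\lambda-\Lambda|J\cap\Omega_\Lambda|\ge(N+1)\theta-\theta=N\theta .
$$
Using \eqref{eq:sun} once more,
$$
e^m|J|\le\int_Jh\le\int_{J\setminus\Omega_\Lambda}(h+N^{-1}h^*).
$$
This says that $h^*(t)\le e\,\cH_bh_{m,b}(t)$, where $h_{m,b}=(h+N^{-1}h^*)\one_{(b,d)\setminus\Omega_\Lambda}$. As $m$ and the component $(b,d)$ vary, each point lies in at most $N+2$ of the sets $(b,d)\setminus\Omega_\Lambda$. By Step I,
$$
\|h^*\one_K\|_Z\le eC_1\sqrt{N+2}\,\big(\|h\|_Z+N^{-1}\|h^*\one_K\|_Z\big).
$$
For $N$ large in terms of $C_1$, the last term is absorbed.
\end{proof}

To exclude $q=1$ we use products with rapidly increasing frequencies, in the spirit of Bourgain's transference argument \cite{Bo}. Give $\mathbb T=\R/2\pi\mathbb Z$ its normalized measure. Let $\mathcal P$ be the set of trigonometric polynomials $F\ge0$ on $\mathbb T^2$ with $\int_{\mathbb T}F(x,t)\,dx=1$ for all $t$. Let $S$ multiply $e^{i(kx+lt)}$ by $k^2/(k^2+il)$ if $k\ne0$, and by $0$ if $k=0$.

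\begin{lemma}\label{lem:riesz}
$\sup_{F\in\mathcal P}\|SF\|_{L^1(\mathbb T^2)}=\infty$.
\end{lemma}

\begin{proof}
Let $s_0=\sup_{\mathcal P}\|SF\|_1$ and $s_1=\sup_{\mathcal P}\|F-SF\|_1$. Take $F\in\mathcal P$ and a Fej\'er kernel $\Phi$. For large $N$, the function $F_N(x,t)=F(x,t)\Phi(Nx)$ lies in $\mathcal P$. The symbol of $S$ tends to $1$ on the spectrum of $F_N-F$. Hence
$$
\lim_{N\to\infty}\|SF_N\|_1=\int_{\mathbb T^2}\int_{\mathbb T}|SF-F+F\,\Phi(\theta)|\,d\theta\,dx\,dt .
$$
As the order of $\Phi$ tends to infinity, the right side tends to $\|SF-F\|_1+1$. Thus $s_0\ge s_1+1$.

Now take $F_N(x,t)=F(x,t)\Phi(Nx+N^3t)$. This time the symbol tends to $0$ on the spectrum of $F_N-F$, so $\|F_N-SF_N\|_1$ tends to the integral of $|F\,\Phi(\theta)-SF|$. In the same way we get $s_1\ge s_0+1$. Hence $s_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}, necessity]
Assume (a). By taking real and imaginary parts we may use complex forces.

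\smallskip
\noindent{\it Step I. Condition \eqref{H}.} Consider a finite sum $f(x,t)=\sum_{j\in\mathbb Z}h_j(t)e^{i2^jx_1}$, with $h_j$ bounded and compactly supported in $\R_+$. Then
$$
\cM_\Delta f=-\sum_jR_jh_j(t)\,e^{i2^jx_1},\qquad R_jh(t)=4^j\int_0^te^{-4^j(t-s)}h(s)\,ds .
$$
The $L^q$ mean of a lacunary sum $\sum c_je^{i2^jx_1}$ over a period is comparable to $(\sum|c_j|^2)^{1/2}$; see \cite[Chapter V]{Z}. On a ball $B$, this bounds the $L^q$ mean of the part of $f$ with $2^jr_B>1$. The remaining part has oscillation at most $\sum_{2^jr_B\le1}2^{j+1}r_B|h_j|$. Hence $\|f\|_{E,q}\lesssim\|(\sum|h_j|^2)^{1/2}\|_E$. For $\cM_\Delta f$ we let $r_B\to\infty$ and use the Fatou property. This gives
$$
\Big\|\Big(\sum_j|R_jh_j|^2\Big)^{1/2}\Big\|_E\lesssim\|\cM_\Delta f\|_{E,q}\lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_E .
$$
If $4^{-j-1}<\ell\le4^{-j}$, then $A_\ell\le4eR_j$ on nonnegative functions. Repetitions of one index $j$ are harmless, since $(\sum_i(R_jh_i)^2)^{1/2}\le R_j\big((\sum_ih_i^2)^{1/2}\big)$. So \eqref{eq:square} holds in $E$. By duality it holds in $E'$ for the adjoints of the $A_\ell$, which are the forward averages. Lemma \ref{lem:square}, applied to $E$ and to the reflection of $E'$, gives \eqref{H}.

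\smallskip
\noindent{\it Step II. The exponent $q=1$ is impossible.} Let $J=(b,d)\subset(2,3)$ and $g\in E'$. For $1<t<b$ we have $M^+g(t)\ge(d-t)^{-1}\int_J|g|$. Integrating in $t$ and using \eqref{H}, we get $\log(1/|J|)\int_J|g|\lesssim\|g\|_{E'}$. Therefore
\begin{equation}\label{eq:small}
\|\one_J\|_E\lesssim1/\log(1/|J|).
\end{equation}
Fix $F\in\mathcal P$. By \eqref{eq:small} we can divide $(2,3)$ into intervals $J_1,\dots,J_m$ with $\|F\|_\infty\|\one_{J_j}\|_E\le1$. For a large integer $N$ put
$$
f(x,t)=\sum_{j=1}^m\one_{J_j}(t)\,F(N^jx_1,N^{2j}t).
$$
Let $B$ be a ball and $t\in J_j$. If $N^jr_B\ge1$, then $\av{f(t)}{1,B}\le C_n$ by periodicity. If $N^jr_B\le1/N$, the oscillation of $f(t)$ on $B$ is at most $2\|\partial_xF\|_\infty/N\le1$. At most one index $j$ satisfies neither condition, and its contribution to $\|f\|_{E,1}$ is at most $2$. Thus $\|f\|_{E,1}\le C$, with $C$ independent of $F$.

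Computing the Duhamel integral of each of the finitely many modes, we find that
$$
\cM_\Delta f+\sum_{j=1}^m\one_{J_j}(t)\,(SF)(N^jx_1,N^{2j}t)
$$
is bounded by $C_F\sum_b\one_{\{t>b\}}e^{-N^2(t-b)}$, where $b$ runs over the endpoints of the $J_j$. This error tends to zero in $L^1(\R_+;L^\infty)$ as $N\to\infty$. Also $SF$ has mean zero in $x$. Letting $r_B\to\infty$ and using $\one_{(2,3)}\in E'$, we obtain
$$
\liminf_{N\to\infty}\|\cM_\Delta f\|_{E,1}\ge c\,\|SF\|_{L^1(\mathbb T^2)},
$$
with $c>0$ independent of $F$. By Lemma \ref{lem:riesz}, (a) cannot hold with $q=1$.
\end{proof}

\section{Maximal regularity in \texorpdfstring{$\BMO_\cL$}{BMO\_L}: arbitrary potentials}\label{sec:schr}

From now on $\cL=-\Delta+V$ with $0\le V\in L^1_{\rm loc}(\R^n)$, and $P_t=e^{-t\cL}$. The operator $\cL$ is nonnegative and self-adjoint, and the Feynman--Kac formula gives $0\le P_t\le H_t$ at the level of kernels. So Section \ref{sec:suff} applies, with constants independent of $V$.

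Under \eqref{RH} we use the following known estimates. By \cite[Lemma 1.4]{Sh},
\begin{equation}\label{eq:rho}
\rho(y)\lesssim\rho(x)+|x-y|,\qquad\text{and}\qquad\rho(y)\approx\rho(x)\ \text{ if }|x-y|\le\rho(x).
\end{equation}
The heat kernel bounds of \cite{DZ1,DZ2}, which are also collected in \cite{DGMTZ,MSTZ}, give for some $\delta>0$
\begin{gather}
|P_tg(x)|\lesssim\big(1+\sqrt t/\rho(x)\big)^{-2}\,\Gamma_tg(x),\qquad 0\le1-P_t1(x)\lesssim\big(\sqrt t/\rho(x)\big)^\delta,\label{eq:RH1}\\
|P_tg(x)-P_tg(x')|\lesssim\big(|x-x'|/\sqrt t\big)^\delta\,\Gamma_tg(x),\qquad|x-x'|<\sqrt t .\label{eq:RH2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:schr}]
Estimate \eqref{eq:schr-mr} follows from Proposition \ref{prop:gauss} and $\partial_tu=f+\cM_\cL f$. Assume now \eqref{RH}. Let $B$ be a ball and $a=r_B^2$.

By \eqref{eq:RH1} and \eqref{eq:Gamma}, $P_sg\to0$ locally uniformly as $s\to\infty$, for $g\in Y$. So \eqref{eq:RH2} and Lemma \ref{lem:compare}(ii) give $\|f\|_{E,q}\lesssim\|f\|_{E,q,\cL}$. If $r_B\ge\rho(x_B)$, then $\rho\lesssim r_B$ on $B$, and \eqref{eq:tele} and \eqref{eq:RH1} give
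$$
\av{f(t)}{q,B}\lesssim\av{f^a(t)}{q,B}+\sum_{j\ge0}2^{-j}\gamma_j(t).
$$
Hence $\|f\|_{E,q,\rho}\lesssim\|f\|_{E,q,\cL}$.

Conversely, let $\|f\|_{E,q,\rho}\le1$. Then $f$ is admissible and $\|f\|_{E,q}\le2$. Doubling $B$ until its radius reaches $\rho(x_B)$ gives $\|f(t)_B\|_E\lesssim\log(2+\rho(x_B)/r_B)$. Write
$$
f^a(t)=(I-P_a)\big(f(t)-f(t)_B\big)+f(t)_B\,(1-P_a1).
$$
The first term is controlled by Lemma \ref{lem:compare}(i). In the second, $1-P_a1\lesssim\min\{1,(r_B/\rho(x_B))^\delta\}$ on $B$, which compensates for the logarithm. Thus $\|f\|_{E,q,\cL}\lesssim1$.
\end{proof}

\section{Gradient estimates in \texorpdfstring{$\BMO_\cL$}{BMO\_L}: a global criterion}\label{sec:grad}

In this section $E=L^p(\R_+)$ and $q=p\in(1,\infty)$. Each statement of Theorem \ref{thm:grad} is preserved, with its constant, when $V$ is replaced by $\lambda^2V(x_0+\lambda\,\cdot)$. We use this to normalize balls or times.

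We first record some consequences of the definition of $\cL$. For $g\in Y$ we have $P_tg\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$, and
\begin{gather}
\Delta P_tg=VP_tg+P_t'g,\label{eq:pde}\\
\av{\nabla P_tg}{2,B}\lesssim t^{-(n+1)/2}\int_{\R^n}e^{-c|x_B-y|^2/t}|g(y)|\,dy\qquad(r_B=\sqrt t).\label{eq:cacc}
\end{gather}
Indeed, let $\varphi_B\in C_c^\infty(2B)$ be a standard cutoff with $\one_B\le\varphi_B\le1$. For $g\in L^2$, \eqref{eq:pde} is the weak form of the equation. Testing it with $\varphi_B^2\overline{P_tg}$ and using $V\ge0$ and the Gaussian bounds gives the Caccioppoli inequality \eqref{eq:cacc}. The general case follows by approximation. In particular $\|\nabla P_t\|_{Y\to Y}\le C_Tt^{-1/2}$ for $t\le T$. Hence for admissible $f$ and a.e. $t$,
$$
\cT_\cL f(t)=\int_0^t\nabla P_\tau f(t-\tau)\,d\tau\in Y .
$$
The function $P_t1$ is nonincreasing in $t$. Testing \eqref{eq:pde} for $g=1$ with $\varphi_B$, at a fixed time or after integration in time, gives for every ball
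\begin{equation}\label{eq:univ}
\int_BVP_t1\lesssim r_B^{-2}\int_{2B}P_t1+\frac{r_B^n}t,\qquad\int_0^{r_B^2}\!\!\int_BVP_t1\,dx\,dt\lesssim r_B^n .
\end{equation}

We shall control gradients by means of
$$
m_\sigma=\sigma^{-1}+VP_\sigma1,\qquad \cJ_a\mu=\int_0^{4a}H_s\mu\,\frac{ds}{\sqrt s}.
$$
By \eqref{eq:univ}, $m_\sigma$ is uniformly locally integrable.

\begin{lemma}\label{lem:point}
If $\|g\|_\infty\le1$ and $a,\sigma>0$, then almost everywhere
$$
|(I-P_a)\nabla P_\sigma g|\lesssim\cJ_am_\sigma,\qquad|\nabla P_\sigma g|\lesssim\cJ_\sigma m_\sigma .
$$
\end{lemma}

\begin{proof}
Let $w=P_\sigma g$ and $v=P_\sigma1$. Then $|w|\le v$, and $|\Delta w|+|\Delta v|\lesssim m_\sigma$ by \eqref{eq:pde}. We have $(I-H_a)w=-\int_0^aH_s\Delta w\,ds$, and the kernel of $\nabla H_s$ is dominated by that of $Cs^{-1/2}H_{2s}$. Hence
\begin{equation}\label{eq:free}
|(I-H_a)\nabla w|\lesssim\int_0^{2a}H_sm_\sigma\frac{ds}{\sqrt s},\qquad|H_a\nabla w|\lesssim a^{-1/2}H_{2a}v .
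\end{equation}
With $a=\sigma$ this gives the second assertion, since $\sigma^{-1/2}\lesssim\cJ_\sigma m_\sigma$.

For the first, put $D=H_a-P_a$, so that $0\le D\le H_a$, and write
$$
I-P_a=(I+D)(I-H_a)+DH_a .
$$
By \eqref{eq:free}, $|D(I-H_a)\nabla w|\lesssim\sqrt a\,H_{3a}m_\sigma\lesssim\cJ_am_\sigma$. For the last term we use $P_aH_{2a}v\ge P_{3a}v$, which gives
$$
DH_{2a}v\le(H_{3a}v-v)+(P_\sigma1-P_{\sigma+3a}1)\lesssim\int_0^{3a}H_sm_\sigma\,ds+\frac a\sigma\lesssim\sqrt a\,\cJ_am_\sigma .
$$
Together with \eqref{eq:free}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:pot}
Let $\mu\ge0$ satisfy $\int_B\mu\le r_B^{n-1}\log(e\sqrt a/r_B)$ whenever $r_B\le\sqrt a$. Then $\av{\cJ_a\mu}{\kappa,B}\le C_{n,\kappa}$ for $1\le\kappa<\infty$ and $r_B=\sqrt a$.
\end{lemma}

\begin{proof}
By scaling let $a=1$. For $0<s<4$ we have $\|H_s\mu\|_\infty\lesssim s^{-1/2}\log(8/s)$ and $\av{H_s\mu}{1,B}\lesssim1$. Hence $\av{H_s\mu}{\kappa,B}\lesssim(s^{-1/2}\log(8/s))^{1-1/\kappa}$, which is integrable against $s^{-1/2}ds$ on $(0,4)$.
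\end{proof}

The next lemma uses a weak form of \eqref{eq:Vp}. We shall derive this form from (a), as well as from (c).

\begin{lemma}\label{lem:weak}
Suppose that
\begin{equation}\label{eq:W}
\frac{\sqrt t}{r_B^{n-1}}\int_BVP_t1\le C\log\frac{e\sqrt t}{r_B},\qquad r_B\le\sqrt t .
\end{equation}
Then for $g\in Y$,
\begin{equation}\label{eq:gradp}
\av{\nabla P_tg}{p,B}\lesssim r_B^{-1/4}t^{-3/8}\,\Gamma_tg(x_B),\qquad r_B\le\sqrt t .
\end{equation}
Consequently $\|F\|_{\mathbb L^p(\R_+;\BMO)}\lesssim\|F\|_{\mathbb L^p(\R_+;\BMO_\cL)}$ whenever $F(t)\in Y$ for a.e. $t$.
\end{lemma}

\begin{proof}
Let $\kappa=\max(p,4n)$ and $B'=B(x_B,\sqrt t)$. Lemma \ref{lem:pot} applies to a fixed multiple of $\sqrt t\,m_t$, with $a=t$. By Lemma \ref{lem:point}, $\av{\nabla P_tg}{2\kappa,B'}\lesssim t^{-1/2}\|g\|_\infty$. Using this at time $t/2$ for $P_{t/2}g$, we get
$$
\av{\nabla P_tg}{2\kappa,B'}\lesssim t^{-(n+1)/2}\|g\|_{L^1}.
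$$
Let $Q$ be a cube of side $\sqrt t$. H\"older's inequality between the last bound and \eqref{eq:cacc} gives
$$
\av{\nabla P_t(g\one_Q)}{\kappa,B'}\lesssim t^{-(n+1)/2}e^{-c\,{\rm dist}(x_B,Q)^2/t}\int_Q|g| .
$$
Summing over a grid, we obtain $\av{\nabla P_tg}{\kappa,B'}\lesssim t^{-1/2}\Gamma_tg(x_B)$. Passing from $B'$ to $B$ costs a factor $(\sqrt t/r_B)^{n/\kappa}\le(\sqrt t/r_B)^{1/4}$. This proves \eqref{eq:gradp}. By Poincar\'e's inequality, Lemma \ref{lem:compare}(ii) applies with $\delta=3/4$.
\end{proof}

In \eqref{eq:Vp} the time norm is outside the spatial integral, whereas we shall need it inside. Minkowski's inequality goes in the wrong direction. To reverse it, we dominate all the functions $VP_\sigma1$ on a ball by multiples of a single function.

\begin{lemma}\label{lem:harnack}
Assume \eqref{eq:Vp}, and put
$$
\mu_a(x)=\Big(\int_a^\infty\big(\sqrt\sigma\,m_\sigma(x)\big)^p\,\frac{d\sigma}\sigma\Big)^{1/p}.
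$$
Then $\int_B\mu_a\lesssim r_B^{n-1}$ whenever $r_B\le\sqrt a$.
\end{lemma}

\begin{proof}
Since $\mu_a$ decreases in $a$, we may take $a=r_B^2$, and then $B=B(0,1)$. Let $W=V\one_B$. Let $\omega\ge0$ be the weak solution in $W_0^{1,2}(4B)\cap L^2(W\,dx)$ of $-\Delta\omega+W\omega=1$, and put $\nu=W\omega$. If $\cG$ is the Green operator of $-\Delta$ on $4B$, then
\begin{equation}\label{eq:green}
\omega+\cG\nu=\cG1=\frac{16-|x|^2}{2n}\le8 .
\end{equation}
In particular $\int\nu\lesssim\int\nu\,\cG1=\int\cG\nu\lesssim1$. If $3/2\le|x|\le2$, then $-\Delta\omega=1$ on $B(x,1/2)$, and so $\omega(x)\ge1/(8n)$.

Let $v=P_\sigma1$ and $\zeta=-P_\sigma'1$. Then $-\Delta v+Vv=\zeta$ and $0\le\zeta\le\varepsilon$, where $\varepsilon=C/\sigma$. Put $c_\sigma=8n\|v\|_{L^\infty(2B)}+\varepsilon$. The function $z=(v-c_\sigma\omega)_+\one_{2B}$ vanishes for $|x|\ge3/2$ and lies in $W^{1,2}\cap L^\infty$. Testing the equations for $v$ and $\omega$ with $z$ gives
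$$
\int|\nabla z|^2+\int Wz^2\le\int(\zeta-c_\sigma)z\le0 .
$$
Thus $z=0$, and
\begin{equation}\label{eq:dom}
VP_\sigma1\le c_\sigma\nu\quad\text{on }B .
\end{equation}

The function $h=v+\cG(Vv-\zeta)+8\varepsilon$ is harmonic in $4B$, and $0\le v\le h\le v+\cG(Vv)+8\varepsilon$. By Harnack's inequality, $\|v\|_{L^\infty(2B)}\lesssim\inf_Bh$. Using \eqref{eq:green} and the symmetry of $\cG$, we get
$$
c_\sigma\int\nu\lesssim\int h\nu+\varepsilon\lesssim\int_BVv\,\omega+\int_{4B}Vv\,\cG\nu+\varepsilon\lesssim\int_{4B}m_\sigma .
$$
Since $\nu$ does not depend on $\sigma$, this and \eqref{eq:dom} give
$$
\int_B\mu_1\lesssim1+\Big(\int_1^\infty\Big(\sqrt\sigma\int_{4B}m_\sigma\Big)^p\frac{d\sigma}\sigma\Big)^{1/p}.
$$
The right side is bounded by \eqref{eq:Vp}, after covering $4B$ by unit balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Throughout, $F=t^{-1/2}\cT_\cL f$ and $E=L^p(\R_+)$.

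\smallskip
\noindent{\it Step I. {\rm(c)} implies {\rm(a)}.} We first note that
\begin{equation}\label{eq:W0}
\int_BVP_t1\lesssim r_B^{n-1}t^{-1/2},\qquad r_B\le\sqrt t .
\end{equation}
For $t\ge2r_B^2$ this follows by restricting the integral in \eqref{eq:Vp} to $(t/2,t)$ and using monotonicity. For $t\le2r_B^2$ it follows from \eqref{eq:univ}. So Lemma \ref{lem:weak} is available.

Let $\|f\|_{\mathbb L^p(\R_+;\BMO_\cL)}\le1$ and $a>0$. We must show that $\cN_a((I-P_a)F)\lesssim1$. Write $F=F_1+F_2$, where
$$
F_1(t)=t^{-1/2}\int_0^{\min(t,2a)}\nabla P_\tau f(t-\tau)\,d\tau .
$$
Let $B$ be any ball with $r_B^2=a$. By \eqref{eq:gradp} and \eqref{eq:Gamma}, for $g\in Y$ and $T\ge1$,
$$
\av{\nabla P_Tg}{p,B(x,1)}\lesssim T^{-1/8}(1+|x|)^{n+1}\|g\|_Y .
$$
So $\nabla P_Tg$ and $P_a\nabla P_Tg$ tend to $0$ in $L^p_{\rm loc}$ as $T\to\infty$. This lets us discard the remainder in \eqref{eq:tele} below.

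For $\tau\le2a$ we have $\nabla P_\tau f=\nabla P_\tau f^a+\sum_{j\ge0}\nabla P_{\tau+a_j}f^{a_j}$. Averaging the $p$-th power of \eqref{eq:gradp} over the balls of radius $\sqrt\tau$ centred in $3B$, we get
$$
\av{\nabla P_\tau f^a}{p,B}\lesssim\tau^{-1/2}\av{\Gamma_\tau f^a}{p,3B}\lesssim\tau^{-1/2}\big(\av{f^a}{p,4B}+\gamma_0\big).
$$
To the other terms we apply \eqref{eq:gradp} on $B$ itself. Altogether,
$$
\av{\nabla P_\tau f(s)}{p,B}\lesssim\tau^{-1/2}h(s),\qquad h=\av{f^a}{p,4B}+\sum_{j\ge0}2^{-3j/8}\gamma_j,\qquad\|h\|_E\lesssim1 .
$$
By \eqref{eq:decr}, $\av{F_1(t)}{p,B}\lesssim M^-h(t)$. Hence $\cN_a(F_1)\lesssim1$, and then $\cN_a(P_aF_1)\lesssim1$ by \eqref{eq:Gamma}.

For $\tau>2a$ put $\tau_j=2^j\tau$ and $g_j=P_{\tau_j/2}f^{\tau_j}$. Then $\nabla P_\tau f=\sum_{j\ge0}\nabla P_{\tau_j/2}\,g_j$, and $\|g_j\|_{L^\infty(\R^n;E)}\lesssim1$ by \eqref{eq:Gamma}. Lemma \ref{lem:point} extends to $E$-valued functions by pairing with a countable dense subset of the unit ball of $E'$. Thus $U(x,\tau,s)=|(I-P_a)\nabla P_\tau f(x,s)|$ satisfies
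$$
\|U(x,\tau,\cdot)\|_E\lesssim\sum_{j\ge0}\cJ_am_{2^{j-1}\tau}(x).
$$
By H\"older's inequality for the measure $\tau^{-1/2}d\tau$ on $(0,t)$, for $t>2a$,
$$
|(I-P_a)F_2(x,t)|^p\lesssim t^{-1/2}\int_{2a}^t\tau^{(p-1)/2}\,U(x,\tau,t-\tau)^p\,d\tau .
$$
We use $t^{-1/2}\le\tau^{-1/2}$, integrate in $t$, and apply Minkowski's inequality. The result is
$$
\|(I-P_a)F_2(x,\cdot)\|_E\lesssim\Big(\int_{2a}^\infty\big(\sqrt\tau\,\|U(x,\tau,\cdot)\|_E\big)^p\frac{d\tau}\tau\Big)^{1/p}\lesssim\sum_{j\ge0}2^{-j/2}\cJ_a\mu_a(x).
$$
By Lemmas \ref{lem:harnack} and \ref{lem:pot}, $\av{\cJ_a\mu_a}{p,B}\lesssim1$. This proves (a).

\smallskip
\noindent{\it Step II. {\rm(a)} implies {\rm(b)}.} By Lemma \ref{lem:weak} it suffices to prove \eqref{eq:W}, and by scaling we may take $t=1$ there. Apply (a) to $f(x,t)=\one_{(0,1)}(t)$, and put
$$
w=\int_0^1u(t)\,dt=\int_0^1(1-s)P_s1\,ds\ge\tfrac12P_11,\qquad G=\nabla w=\int_0^1\sqrt t\,F(t)\,dt .
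$$
Then $\av{(I-P_{r_B^2})G}{1,B}\lesssim1$ for all balls. Hence $\|P_b(I-P_b)G\|_\infty\lesssim1$ for all $b>0$. By \eqref{eq:cacc}, $\av{\nabla P_s1}{1,B}\lesssim s^{-1/2}$ for unit balls and $s\le1$. Hence $\|P_bG\|_\infty\lesssim1$ for $1\le b\le2$. Now \eqref{eq:tele}, with $a=r_B^2$ and $1\le a_k<2$, gives
$$
\av{G}{1,B}\lesssim\log(e/r_B),\qquad r_B\le1 .
$$
The same bound holds on $2B$, by covering. By \eqref{eq:pde}, $Vw=\Delta w+1-\int_0^1P_s1\,ds\le\Delta w+1$. Therefore
$$
\int_BVP_11\le2\int|\nabla\varphi_B|\,|G|+2\int\varphi_B\lesssim r_B^{n-1}\log(e/r_B).
$$

\smallskip
\noindent{\it Step III. {\rm(b)} implies {\rm(c)}.} We may take $B=B(0,1)$. Put
$$
v(\tau)=P_\tau(V\one_B)\ge0,\qquad\phi(\tau)=\int_{\R^n}v(\tau)\,dy=\int_BVP_\tau1\,dx .
$$
The function $\phi$ is nonincreasing, and $\int_0^1\phi\lesssim1$ by \eqref{eq:univ}.

We first locate the mass of $v$. Choose a smooth $\psi\ge0$ which vanishes on $B$ and equals $|y|^2$ outside $2B$. For bounded $g\ge0$ supported in $B$, \eqref{eq:pde} and the Gaussian bounds give $\frac d{d\tau}\int\psi P_\tau g\le\int(\Delta\psi)P_\tau g\le C\int P_\tau g$. Integrating in $\tau$ and letting $g\uparrow V\one_B$, we get
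$$
\int_{|y|\ge2}|y|^2v(y,\tau)\,dy\lesssim\int_0^\tau\phi .
$$
Let $0<\varepsilon<1/2$, $T\ge1$ and $T/2\le\tau\le T$. We also have
$$
\|v(\tau)\|_\infty\lesssim T^{-n/2}\phi(T/4)\lesssim T^{-n/2-1}\int_0^T\phi .
$$
Consequently the annulus $\mathcal A_T=\{\varepsilon\sqrt{2T}<|y|<\sqrt T/\varepsilon\}$ satisfies
\begin{equation}\label{eq:annulus}
\int_{\mathcal A_T}v(\tau)\,dy\ge\phi(T)-\frac{C\varepsilon}T\int_0^T\phi ,
\end{equation}
where $C$ depends only on $n$.

We test (b) with
$$
f(y,s)=|y|^{-2/p}\,\one_{\{|y|^2>\varepsilon^2s\}} .
$$
For $y\ne0$ we have $\|f(y,\cdot)\|_E=\varepsilon^{-2/p}$, so $\|f\|_{\mathbb L^p(\R_+;\BMO_\cL)}\le2\varepsilon^{-2/p}$. Also $f\le(\varepsilon^2s)^{-1/p}$. Hence $f$ is admissible and $0\le u(t)\le C_\varepsilon t^{1-1/p}$. By (b), the function $O(t)=\av{F(t)-F(t)_{2B}}{1,2B}$ satisfies $\|O\|_E\le C_\varepsilon$.

Test the equation $Vu=f-\partial_tu+\Delta u$ with $\varphi_B$ on $(T,2T)$. Since $\int\nabla\varphi_B=0$, we may subtract the mean of $\nabla u(t)$ on $2B$. This gives
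\begin{equation}\label{eq:upper}
\int_T^{2T}\!\!\int_BVu\,dx\,dt\le C\sqrt T\int_T^{2T}O(t)\,dt+C_\varepsilon T^{1-1/p}.
\end{equation}
On the other hand, $f\ge(\varepsilon^2/T)^{1/p}$ on $\mathcal A_T\times(0,2T)$. So for $T<t<2T$,
\begin{equation}\label{eq:lower}
\int_BVu(t)\,dx=\int_0^t\!\!\int_{\R^n}v(y,\tau)f(y,t-\tau)\,dy\,d\tau\ge\Big(\frac{\varepsilon^2}T\Big)^{1/p}\int_{T/2}^T\int_{\mathcal A_T}v\,dy\,d\tau .
\end{equation}
Put $\Phi(T)=\sqrt T\,\phi(T)$. Combining \eqref{eq:annulus}, \eqref{eq:upper}, \eqref{eq:lower} and $\int_0^1\phi\lesssim1$, we obtain for $T\ge1$
$$
\Phi(T)\le C\varepsilon\int_1^T\Big(\frac sT\Big)^{1/2}\Phi(s)\frac{ds}s+C_\varepsilon\Big(T^{1/p-1}\int_T^{2T}O(t)\,dt+T^{-1/2}\Big).
$$
Take norms in $L^p((1,R),dT/T)$, in which $\Phi$ has finite norm. The first term on the right has norm at most $2C\varepsilon\|\Phi\|$, by Young's inequality. The second has norm at most $C_\varepsilon(\|O\|_E+1)$. Fix $\varepsilon$ with $2C\varepsilon\le1/2$, absorb the first term, and let $R\to\infty$. This proves \eqref{eq:Vp}.
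\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RH}]
Assume \eqref{eq:Vp}. By \eqref{eq:rho} and \eqref{eq:RH1}, there is $\eta\in(0,1)$, independent of $x$, such that $P_t1\ge1/2$ on $B(x,\rho(x))$ for $\sqrt t=\eta\rho(x)$. Then \eqref{eq:W0} gives \eqref{eq:morrey} for $r\le\eta\rho(x)$. For the remaining radii it follows from $\int_{B(x,\rho(x))}V\le\rho(x)^{n-2}$.

Conversely, assume \eqref{eq:morrey} and let $t\ge r_B^2$.

\smallskip
\noindent{\it Case 1.} $r_B\le\rho(x_B)$. By \eqref{eq:rho}, \eqref{eq:RH1} and \eqref{eq:morrey},
$$
\frac{\sqrt t}{r_B^{n-1}}\int_BVP_t1\lesssim\frac{\sqrt t}{\rho(x_B)}\Big(1+\frac{\sqrt t}{\rho(x_B)}\Big)^{-2}.
$$

\noindent{\it Case 2.} $r_B>\rho(x_B)$. Now $\rho\lesssim r_B$ on $2B$, so $P_t1\lesssim r_B^2/t$ there. By \eqref{eq:univ},
$$
\frac{\sqrt t}{r_B^{n-1}}\int_BVP_t1\lesssim\frac{r_B}{\sqrt t}.
$$
In both cases the integral in \eqref{eq:Vp} is bounded uniformly in $B$.

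\smallskip
If $V\in{\rm RH}_n$ and $r\le\rho(x)$, then H\"older's inequality gives
$$
\int_{B(x,r)}V\lesssim r^{n-1}\rho(x)\av{V}{n,B(x,\rho(x))}\lesssim r^{n-1}/\rho(x).
$$
Finally, let $V=|x|^{-\alpha}$ with $0<\alpha<2$. Then $V\in{\rm RH}_\beta$ exactly when $\alpha\beta<n$, and $\rho(x)\approx(1+|x|)^{\alpha/2}$. For large $|x|$ we have $V\approx\rho(x)^{-2}$ on $B(x,\rho(x))$, so \eqref{eq:morrey} holds there. For bounded $|x|$ we have $\rho(x)\approx1$ and $\int_{B(x,r)}V\le\int_{B(0,r)}V\approx r^{n-\alpha}$, with equality at $x=0$. So \eqref{eq:morrey} holds if and only if $\alpha\le1$. Given $n/2<\beta<n$, any $\alpha\in(1,n/\beta)$ provides a counterexample in ${\rm RH}_\beta$.
\end{proof}

\begin{remark}
Outside the reverse H\"older class, \eqref{eq:Vp} is not only a restriction on local singularities.

If $V\not\equiv0$ is bounded and $\mathbb Z^n$-periodic, then
$$
1-P_11=\int_0^1P_sV\,ds\ge e^{-\|V\|_\infty}\int_0^1H_sV\,ds\ge c>0 .
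$$
So $\|P_t1\|_\infty$ decays exponentially and \eqref{eq:Vp} holds, even if $V$ vanishes on an open set.

For the bounded potential $V=\one_{\{|x_1|<1\}}$ the condition fails. Comparison with the Dirichlet problem in $\{x_1>1\}$ gives $P_t1\gtrsim t^{-1/2}$ for $2<x_1<3$ and $t\ge1$. Hence $P_{t+1}1\ge e^{-1}H_1P_t1\gtrsim t^{-1/2}$ on $B(0,1)$, and the integral in \eqref{eq:Vp} diverges. Theorem \ref{thm:schr} applies to both examples.
\end{remark}

\end{document}
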